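# How much positivity forces entropy? Sharp thresholds for contactomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^{2n+1}$ bound a Liouville domain whose wrapped Floer homology or symplectic homology grows exponentially. We show that a contact Hamiltonian generates positive topological entropy as soon as it is positive on one fixed compact set of dimension $n+1$, whatever its values elsewhere. We also show that a non-negative Hamiltonian generates positive entropy if its zero set has vanishing $n$-dimensional Hausdorff measure. Both dimensions are optimal on every such $M$. Under exponential algebraic growth, a condition along the trace of a single Legendrian suffices. This last result covers maps with no positive iterate.

## 1. Introduction

Throughout, $(M^{2n+1},\ker\alpha)$ is a closed contact manifold, $n\ge1$, with Reeb field $R$ and Reeb flow $R_t$. All maps are $C^\infty$. A contact isotopy $(\varphi_t)_{t\in[0,1]}$ with $\varphi_0=\mathrm{id}$ has a Hamiltonian $h_t$, defined by $h_t\circ\varphi_t=\alpha(\partial_t\varphi_t)$. If $h_t>0$ everywhere, $\varphi_1$ is called a *positive contactomorphism*. We write $\mathcal H^k$ for Hausdorff measure. For $A\subset M$ put
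$$K_T(A)=\bigcup_{0\le t\le T}R_t(A).$$

Suppose $(M,\alpha)$ is the boundary of a Liouville domain $W$. We consider two cases, with $\mathbb Z_2$ coefficients.

* *Open case:* the wrapped Floer homology $HW(L_0,L_1)$ of exact Lagrangians $L_i\subset W$ that are conical near their Legendrian boundaries $\Lambda_i$.
* *Closed case:* the symplectic homology $SH(W)$.

Call $T>0$ *admissible* if it is not the length of a Reeb chord from $\Lambda_0$ to $\Lambda_1$, respectively of a closed Reeb orbit. Let $I_T$ be the image in $HW$, respectively $SH$, of the Floer homology of slope $T$. Set
$$\Gamma=\limsup_{T\to\infty}\tfrac1T\log^+\dim I_T .$$
Up to a bounded shift of $T$, the spaces $I_T$ form the action filtration. So in the open case $\Gamma$ is the symplectic growth of Alves and Meiwes [AM].

### Known results

Dahinden [D2] proved the following, extending [MS, D1, AM]. Suppose $L_0=L_1=L$, the boundary $\partial L$ is a sphere with nondegenerate chords, and $\Gamma>0$. Then every positive contactomorphism satisfies
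$$h_{\rm top}(\varphi_1)\ge\Gamma\min_{[0,1]\times M}h>0 .$$
(The sphere hypothesis appears in the abstract and in the proof of [D2]. The growth used in that proof is that of the images $I_T$.)

For Reeb flows, the hypotheses on $L$ were removed by Meiwes [Me] and Fernandes [F], and the closed case follows from Fender–Lee–Sohn [FLS]. Stability of the entropy of positive contactomorphisms is studied in [D3]. Gong and Hu [GH] bound a Rabinowitz barcode entropy of general contactomorphisms by $h_{\rm top}$.

To my knowledge, all previous results that deduce entropy from $\Gamma>0$ require positivity on all of $M$. In [D1, Example 1.3], Dahinden gives a non-negative flow of zero entropy that is positive off a submanifold. He suggests there that positive contactomorphisms are the largest natural class for such a theorem.

### New results

**Theorem A.** *Assume $\Gamma>0$, in the open or the closed case.*

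1. *For every $\varepsilon\in(0,1)$ there is a compact set $K\subset M$ of Hausdorff dimension $n+1$ with the following property. Every contact isotopy with $h_t|_K>0$ for all $t$ satisfies*
$$h_{\rm top}(\varphi_1)\ \ge\ (1-\varepsilon)\,\Gamma\int_0^1\min_K h_t\,dt\ >\ 0 .$$
*Nothing is assumed about $h_t$ outside $K$.*
2. *If $h_t\ge0$ and $Y=\{x: h_t(x)=0\text{ for all }t\}$ has $\mathcal H^n(Y)=0$, then $h_{\rm top}(\varphi_1)>0$.*
3. *Both dimensions are optimal. For every $K'\subset M$ with $\mathcal H^{n+1}(K')=0$ there is an autonomous $h\ge0$ that is positive on $K'$, has a zero set of Hausdorff dimension $n$, and generates a flow of zero entropy.*

For positive isotopies, letting $\varepsilon\to0$ recovers Dahinden's bound, now for arbitrary pairs of Lagrangians and for $SH$. Part 1 also improves the bound for Reeb flows. The Reeb flow of $f\alpha$ has entropy at least $(1-\varepsilon)\Gamma/\max_Kf$, where the earlier bounds involve $\max_Mf$.

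The geometric core of the proof needs no filling.

**Theorem B.** *On every closed $(M^{2n+1},\alpha)$ there are a constant $C>0$ and a compact set $Z$, a finite union of submanifolds of dimension at most $n$, with the following property. Let $T>C$ and $K=K_T(Z)$. Suppose $h_t|_K>0$ for all $t$, and let*
$$0<c<(1-C/T)\int_0^1\min_Kh_t\,dt .$$
*Then some iterate $\varphi_1^N$, $N\ge1$, is generated by a Hamiltonian that exceeds $Nc$ on all of $M$.*

The third theorem reaches maps with no positive iterate. Let $L_0=L_1=L$ and $\Lambda=\partial L$. For a finite set $S\subset HW(L,L)$ containing the unit, put
$$\gamma(S)=\limsup_{m\to\infty}\tfrac1m\log^+\dim\operatorname{span}\{s_1\cdots s_m: s_i\in S\}.$$
This is the algebraic growth of [AM]. It is positive for suitable $S$ on the contact spheres of [AM], and for a cotangent fibre when the fundamental group of the base grows exponentially.

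**Theorem C.** *Let $T$ be admissible with $S\subset I_T$.*

1. *If $h_t>T$ on the Legendrian $R_{tT}(\Lambda)$ for each $t\in[0,1]$, then $h_{\rm top}(\varphi_1)\ge\gamma(S)$.*
2. *If $h_t>0$ on $K=K_T(\Lambda)$ for all $t$, then $h_{\rm top}(\varphi_1)\ge\frac{\gamma(S)}{T}\int_0^1\min_Kh_t\,dt$.*

### Sources of the ideas

We use the order of Eliashberg and Polterovich [EP]. The set $Z$ is the skeleton of a page of an open book. Lemma 3.1 is a form of the contraction of Courte and Massot [CM]. Lemma 3.2 is a version of a Hofer-norm bound of Hedicke and Shelukhin [HS], who used the Reeb trace of $Z$ to prove non-orderability. We include proofs of both lemmas.

Section 4 uses the tomographs of Çineli, Ginzburg and Gürel [CGG], and a stretching argument modelled on the Lagrangian trace of a Legendrian isotopy [EG]. Contact tomographs and the circle compactification in Section 4 also appear in [GH].

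## 2. Positivity along a subset

Let $\widetilde G$ be the universal cover of the identity component of the contactomorphism group. We regard isotopies, including $R_t$, as paths in $\widetilde G$, and write $\varphi$ for the endpoint of $(\varphi_t)$.

For compact $A\subset M$, write $f\prec_Ag$ if there is a smooth path $f_t$ from $f$ to $g$ in $\widetilde G$ with
$$\alpha(\partial_tf_t(x))>0\quad\text{for all }x\in A\text{ and all }t.$$

Piecewise smooth paths define the same relation. Indeed, suppose two smooth pieces $f_0p_t$ and $f_0q_t$ meet at $t=0$. Near $0$ use the path $f_0p_{u(t)}q_{t-u(t)}$, where $u$ smooths $\min(t,0)$ on a short interval and $0\le u'\le1$. Its velocity is close to a convex combination of the two one-sided velocities.

The relation $\prec_A$ is transitive and open. The relation $\prec\,:=\,\prec_M$ is also invariant under left and right multiplication, so inequalities for $\prec$ can be multiplied.

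**Lemma 2.1.** *Let $\varphi_t,\chi_t$ be isotopies with Hamiltonians $h_t,k_t$. If $h_t>k_t$ on $\chi_t(A)$ for all $t$, then $\chi\prec_A\varphi$.*

*Proof.* The path $\varphi_1\varphi_t^{-1}\chi_t$ runs from $\varphi$ to $\chi$. Its velocity at $x$ is $D(\varphi_1\varphi_t^{-1})(X_{k_t}-X_{h_t})(\chi_tx)$, on which $\alpha$ is negative for $x\in A$. Reverse the path. ∎

In particular, if $|h_t|<m(t)$ on $M$ for a smooth function $m$, then
$$R_{-\int m}\prec\varphi\prec R_{\int m}.\tag{1}$$

**Lemma 2.2.** *Suppose $h_t>0$ on $K=K_T(A)$ for all $t$. Let $k,N$ be positive integers with $a:=kT/N<\int_0^1\min_Kh_t\,dt$. Then $\varphi^N$ is a product of $k$ elements $p$ that satisfy $R_T\prec_Ap$.*

*Proof.* Choose a smooth $m$ with $0<m(t)<\min_Kh_t$ and $\int_0^1m=a$. Taking $a^{-1}\int_0^tm$ as the new time, we may assume $h_t>a$ on $K$.

Extend the isotopy by $\varphi_{t+1}=\varphi_t\varphi_1$. For any $t_0\ge0$, the path $\varphi_{t_0+t}\varphi_{t_0}^{-1}$, $0\le t\le T/a$, has Hamiltonian greater than $a$ on $R_{at}(A)\subset K$. Lemma 2.1 gives $R_T\prec_A\varphi_{t_0+T/a}\varphi_{t_0}^{-1}$. Now cut $[0,N]$ into $k$ intervals of length $T/a$. ∎

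Choose functions $f_1,\dots,f_d$ on $M$ whose 1-jets span the space of 1-jets at every point. For $b\in\mathbb R^d$, let $\psi_b\in\widetilde G$ be the time-one flow of $\sum b_if_i$. Then $\psi_b^{-1}=\psi_{-b}$. Fix a small closed ball $\mathbb B$ about $0$, near which $b\mapsto\psi_b(x)$ is a submersion for every $x$.

**Lemma 2.3.** *Let $A\subset M$ be covered by finitely many smooth images of manifolds of dimension at most $p\le 2n$. Let $\mathcal H^{2n+1-p}(Y)=0$. Then $\psi_b(A)\cap Y=\emptyset$ for almost every $b\in\mathbb B$.*

*Proof.* It suffices to treat a smooth map $e:Q\to M$ with $\dim Q=p$. The map $(b,q)\mapsto\psi_b(e(q))$ is a submersion. So the preimage of $Y$ is locally a product of a part of $Y$ with $\mathbb R^{d+p-2n-1}$. It is therefore $\mathcal H^d$-null, and so is its projection to $\mathbb B$. ∎

## 3. The skeleton of a page

Let $(F^{2n},\beta)$ be a Weinstein domain with completion $\widehat F$, Liouville field $V$ and skeleton $\Sigma$. The skeleton is compact and is a finite union of submanifolds of dimension at most $n$. We write $V^t$ for the flow of $V$, and similarly for other vector fields.

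On $(\widehat F\times\mathbb R,\,dz+\beta)$, the contact vector field with Hamiltonian $H$ is
$$X_H=(H-VH)\,\partial_z+(\partial_zH)\,V+Y_H,\tag{2}$$
where $Y_H$ is tangent to $\widehat F$ and $\iota_{Y_H}d\beta=-d_{\widehat F}H$. The Hamiltonian $z$ generates the complete field $E=z\partial_z+V$. All its backward orbits approach $\Sigma\times0$.

**Lemma 3.1.** *There are a Weinstein domain $F$ and open contact embeddings $j,j':\widehat F\times\mathbb R\to M$, preserving coorientations, such that the image of $j'$ is the complement of $Z:=j(\Sigma\times0)$.*

*Proof.* We may assume $M$ is connected. By Giroux's theorem ([Gi]; see also [Ge, §7.3] and [BHH]), $M$ is the contact open book of a Weinstein domain $(F,\beta)$ and an exact symplectomorphism $\mu$ equal to the identity near $\partial F$. We may take $\partial F$ connected. This is automatic for $n\ge2$ and is achieved by stabilization for $n=1$.

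Write $\mu^*\beta-\beta=d\tau$. Neither rescaling $\beta$ nor changing the additive constant of $\tau>0$ changes the contact manifold. So we may assume $\tau>\pi$ everywhere and $\tau=2\pi$ near $\partial F$. The complement of the binding is then
$$(\widehat F\times\mathbb R)\big/\big((w,t)\sim(\mu(w),t-\tau(w))\big),\qquad\text{with contact form }dt+\beta .$$
On the end of $\widehat F$ write $\beta=r^{-2}\beta_0$, where $0<r\le1$ and $\beta_0=\beta|_{\partial F}$. The binding has a neighbourhood $\partial F\times D^2$ with polar coordinates $(r,t)$ and contact form $\beta_0+r^2dt$.

Choose an open book fibration $\theta$ with values in $\mathbb R/2\pi\mathbb Z$ and $\partial_t\theta>0$, such that $\theta=t$ near $\widehat F\times[0,\pi]$ and on the end. Choose $\rho(r)$ with $\rho'>0$, $\rho=r$ near $0$ and $\rho=r^2$ near $1$. Let $X$ be the contact vector field whose Hamiltonian for $dt+\beta$ is $r^{-2}\rho(r)\sin\theta$ on the end and $\sin\theta$ elsewhere. Near the binding its Hamiltonian for $\beta_0+r^2dt$ is $r\sin\theta$, so $X$ is smooth on $M$.

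On the end $V=-\frac r2\partial_r$, and (2) gives
$$X\theta=\frac{\rho'}{2r}\sin\theta,\qquad Xr=-\frac{\rho}{2r}\cos\theta .$$
Elsewhere (2) gives $X\theta=(\partial_t\theta)\sin\theta$.

Put $\ell=\sigma(r)\cos\theta$, where $\sigma$ is smooth, $\sigma=r$ near $0$, $\sigma'>0$ on $(0,1)$, and $\sigma=1$ off the end. Then $X\ell\le0$, with equality exactly on $F\times\{0,\pi\}$. On these two pages $X=V$ and $X=-V$ respectively. Hence every limit set of $X$ lies in $Z'=\Sigma\times0$ or in $Z=\Sigma\times\pi$.

If the backward limit set of $x$ lies in $Z$, then $\ell$ equals its minimum $-1$ along the whole orbit of $x$. The orbit then stays in $F\times\pi$, so $x\in Z$. Thus $M\setminus Z$ is exactly the set of points whose backward orbit approaches $Z'$.

The map
$$(w,t)\mapsto\big(V^{\log\sec^2(t/2)}(w),\,2\tan(t/2)\big)$$
pulls $dz+\beta$ back to $\sec^2(t/2)(dt+\beta)$. So it takes the field with Hamiltonian $\sin t$ to $E$. Hence $X$ near $Z'$, and likewise $-X$ near $Z$, is contact conjugate to $E$ near $\Sigma\times0$.

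Extend these local conjugacies equivariantly by the flows. This gives open contact embeddings $j'$ and $j$ of $\widehat F\times\mathbb R$. The image of $j'$ is the backward basin of $Z'$, which is $M\setminus Z$. ∎

**Lemma 3.2.** *There is $C>0$ such that $g\prec R_C$ whenever $g$ is generated by a Hamiltonian with compact support in $M\setminus Z$.*

*Proof.* A *box* is a set $D=V^a(F)\times[-a,a]$ with $a>0$. Choose compactly supported cutoffs with $\chi_1=1$ near $[-a,a]$ and $\chi_2=1$ near $V^a(F)$. The Hamiltonian
$$-z\,\chi_1(e^tz)\,\chi_2(w),\qquad t\ge0,$$
generates an isotopy that equals $E^{-t}$ on $D$. This Hamiltonian is $O(e^{-t})$ and is supported in a fixed compact set.

Fix a box $D$, and then a box $D'$ with $M\setminus j(\operatorname{int}D)\subset j'(D')$. Transplant the two isotopies by $j$ and $j'$ to isotopies $c_t$ and $c'_t$ of $M$. By (1) there is a constant $C_1$ with
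$$R_{-C_1}\prec c_t\prec R_{C_1},\qquad R_{-C_1}\prec c'_t\prec R_{C_1}\qquad\text{for all }t>0 .$$

Now let $g$ be given. The sets $c_t(j(D))$ shrink to $Z$, so for large $t$ they miss the support of the Hamiltonian of $g$. Then $g'=c_t^{-1}gc_t$ is generated by a Hamiltonian supported in $j'(D')$.

In the chart $j'$, conjugation by $c'_u$ replaces such a Hamiltonian $k$ by $e^{-u}k\circ E^u$, which is again supported in $D'$. So $g''=c'_ug'(c'_u)^{-1}\prec R_1$ for large $u$. Therefore
$$g=c_t(c'_u)^{-1}g''c'_uc_t^{-1}\prec R_{4C_1+1}.\qquad∎$$

The next statement says that the order is detected on $Z$, up to a bounded error.

**Proposition 3.3.** *If $f\prec_Zg$, then $f\prec gR_C$.*

*Proof.* Let $f_t$ be a path from $f$ to $g$ that is positive along $Z$. It is positive along an open neighbourhood $U$ of $Z$. Choose $k\ge0$ with compact support in $M\setminus Z$ and $k>0$ on $M\setminus U$. Let $\zeta_t$ be its flow.

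Write $f_t^*\alpha=e^{\kappa_t}\alpha$. For $a>0$ and $y=\zeta_{at}(x)$ we have
$$\alpha\big(\partial_t(f_t\zeta_{at})(x)\big)=\alpha\big((\partial_tf_t)(y)\big)+a\,e^{\kappa_t(y)}k(y).$$
For large $a$ this is positive everywhere. Hence $f\prec g\zeta_a$, and $g\zeta_a\prec gR_C$ by Lemma 3.2. ∎

**Proof of Theorem B.** Choose positive integers $k,N$ with
$$\frac{c}{1-C/T}<\frac{kT}{N}<\int_0^1\min_Kh_t\,dt .$$
By Lemma 2.2, $\varphi^N$ is a product of $k$ elements $p$ with $R_T\prec_Zp$. By Proposition 3.3, each satisfies $R_{T-C}\prec p$. So
$$R_{Nc}\prec R_{k(T-C)}\prec\varphi^N .\tag{3}$$
Thus $\varphi^N=R_{Nc}\,q_1$ for a positive isotopy $q_t$. The isotopy $R_{Nct}\,q_t$ has Hamiltonian greater than $Nc$. ∎

**Proposition 3.4.** *There is an autonomous $h\ge0$ with zero set $Z$ whose flow has zero entropy.*

*Proof.* Identify $M\setminus Z$ with $\widehat F\times\mathbb R$ by $j'$. For $i\ge1$ choose compactly supported functions $u_i\ge0$ on $\widehat F$ and $v_i\ge0$ on $\mathbb R$ such that $Vu_i\le0$, $u_i=1$ on $V^i(F)$, and $v_i=1$ on $[-i,i]$.

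Let $X_i$ be the contact field with Hamiltonian $u_iv_i$ for $dz+\beta$, extended by zero to $M$. Choose $\epsilon_i>0$ so small that $X=\sum\epsilon_iX_i$ converges in $C^\infty$. Then $X$ vanishes on $Z$, and $h=\alpha(X)$ is positive off $Z$. By (2),
$$dz(X)=\sum_i\epsilon_i(u_i-Vu_i)v_i>0\quad\text{on }M\setminus Z .$$
So no point of $M\setminus Z$ is recurrent. By Poincaré recurrence, every invariant probability measure of the time-one map is carried by $Z$, where the map is the identity. The variational principle gives zero entropy. ∎

## 4. Entropy bounds the number of generators

From now on $M=\partial W$. The completion $\widehat W$ has an end $[0,\infty)\times M$ with Liouville form $e^s\alpha$. We complete the Lagrangians without changing notation. If $g^*\alpha=e^{\kappa_g}\alpha$, the lift of $g$ to the symplectization is
$$\hat g(s,x)=(s-\kappa_g(x),\,g(x)).$$
An *extension* of $g\in\widetilde G$ is the time-one map $\Phi$ of a Hamiltonian on $\widehat W$ that equals $e^sh_t$ for large $s$, where $h_t$ generates $g$.

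* In the open case, $g$ is *admissible* if $g(\Lambda_0)\cap\Lambda_1=\emptyset$. Then $\nu(g)$ is the least cardinality of $\Phi(L_0)\cap L_1$ over all extensions for which this intersection is transverse.
* In the closed case, $g$ is *admissible* if $\hat g$ has no fixed point. Then $\nu(g)$ is the least number of fixed points of an extension whose fixed points are all nondegenerate.

To treat both cases together, we use a closed manifold $P$ with a $\widetilde G$-action and two submanifolds $A_0,A_1$.

* In the open case, $P=M$ and $A_i=\Lambda_i$.
* In the closed case, $P=M\times(\mathbb R/\mathbb Z\times M)$, the element $g$ acts by $\mathrm{id}\times\hat g$, and $A_0=A_1=\{(x,0,x):x\in M\}$.

In both cases $\dim A_0+\dim A_1+1=\dim P$, and $g$ is admissible if $g(A_0)\cap A_1=\emptyset$. The entropy of $g$ on $P$ equals its entropy on $M$. In the closed case this follows from Bowen's inequality [Bo, Theorem 17], because $g$ maps the fibres of the projection to the last factor isometrically.

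**Lemma 4.1.** *Let $g_t$, $t\in[0,1]$, be a smooth path in $\widetilde G$. Suppose the map $e:[0,1]\times A_0\to P$, $e(t,y)=g_t(y)$, is transverse to $A_1$ and misses $A_1$ for $t=0,1$. Then*
$$\nu(g_1)\le\nu(g_0)+\#e^{-1}(A_1).$$

*Proof.* Let $\Phi$ be an extension realizing $\nu(g_0)$. Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,2]$, $\chi=1$ on $[3,\infty)$, and $\chi'>0$ on $(2,3)$. Let $k_t(\sigma,\cdot)$ be the Hamiltonian of $t\mapsto g_0^{-1}g_{t\chi(\sigma)}$.

For $\delta>0$, let $\Psi_\delta$ be the time-one map of $e^sk_t(\delta s,x)$, extended by zero over $W$. Then $\Phi\Psi_\delta$ is an extension of $g_1$. With $\sigma=\delta s$, Hamilton's equations are
$$\dot s=-Rk_t,\qquad\dot x=X_{k_t(\sigma,\cdot)}+\delta\,(\partial_\sigma k_t)\,R .$$
Along a trajectory put $u=s-s(0)$, so that $\sigma=\sigma(0)+\delta u$. Then $u$ is uniformly bounded. The equations for $(u,x)$ depend smoothly on $\sigma(0)$ and $\delta$, including at $\delta=0$.

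Hence for small $\delta$ the map $\Phi\Psi_\delta$ equals $\Phi$ on $W\cup\{\sigma\le1\}$ and equals $\hat g_1$ on $\{\sigma\ge4\}$. In between it has the form
$$(s,x)\mapsto\big(s+u_\delta(\sigma,x),\,G_\delta(\sigma,x)\big),$$
where, as $\delta\to0$,
$$(u_\delta,G_\delta)\to\big(-\kappa_{g_{\chi(\sigma)}},\,g_{\chi(\sigma)}\big)\quad\text{in }C^1([1,4]\times M).$$

We count the points of $L_0$ mapped to $L_1$, respectively the fixed points. The inner region contributes $\nu(g_0)$, and the outer region contributes none. In the middle region we count the solutions of
$$x\in\Lambda_0,\ G_\delta(\sigma,x)\in\Lambda_1,\qquad\text{respectively}\qquad u_\delta(\sigma,x)=0,\ G_\delta(\sigma,x)=x .$$
For $\delta=0$ these solutions are transverse, lie in $\{2<\sigma<3\}$, and number at most $\#e^{-1}(A_1)$. By $C^1$-convergence the same holds for small $\delta$. Transversality of a solution means exactly that the intersection point is transverse, respectively that the fixed point is nondegenerate. ∎

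**Proposition 4.2.** *Let $\varphi\in\widetilde G$, let $\eta>h_{\rm top}(\varphi)$, and let $U\subset\mathbb B$ be a neighbourhood of $0$. There are $b_m\in U$, $m\ge1$, such that $\psi_{b_m}\varphi^m$ is admissible and*
$$\nu(\psi_{b_m}\varphi^m)=O(e^{\eta m}).$$

*Proof.* The value at a point of the lifted field $X_f-(Rf)\partial_s$ depends isomorphically on the 1-jet of $f$. So, after shrinking $\mathbb B$ and $U$, the map
$$\pi:\mathbb B\times A_1\to P,\qquad\pi(b,y)=\psi_b^{-1}(y),$$
is a submersion in both cases. By Sard's theorem and compactness, there is an open ball $B_0\subset U$ on which $\psi_b(A_0)\cap A_1=\emptyset$. By Lemma 4.1, $\nu(\psi_b)$ equals a constant $\nu_0$ on $B_0$.

Represent $\varphi$ by an isotopy that is constant near $t=0,1$, and extend it by $\varphi_{t+1}=\varphi_t\varphi_1$. Define $e_m:[0,m]\times A_0\to P$ by $e_m(t,y)=\varphi_t(y)$. Yomdin's theorem [Y] says that the exponential volume growth of a compact submanifold under a $C^\infty$ map is at most the entropy. Counting volume with multiplicity, we get
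$$\operatorname{Vol}(e_m)\le\text{const}\cdot\sum_{i=0}^{m-1}\operatorname{Vol}(\varphi^iA_0)=O(e^{\eta m}).$$

Put $n_m(b)=\#e_m^{-1}(\psi_b^{-1}A_1)$. We have the Crofton inequality
$$\int_{\mathbb B}n_m(b)\,db\le\text{const}\cdot\operatorname{Vol}(e_m),$$
with a constant independent of $m$. To see this, cover $\mathbb B\times A_1$ by finitely many charts in which $\pi$ is the projection of a product. The fibre product of $e_m$ and $\pi$ has dimension $d$, and in these charts its map to $\mathbb B\times A_1$ is $e_m\times\mathrm{id}$. So this map has volume at most $\text{const}\cdot\operatorname{Vol}(e_m)$. Project to $\mathbb B$ and apply the area formula.

By Sard's theorem, for almost every $b\in B_0$ the path $\psi_b\varphi_t$, $0\le t\le m$, satisfies the hypotheses of Lemma 4.1. Choose such a point $b_m$ at which $n_m$ is at most its mean over $B_0$. Then
$$\nu(\psi_{b_m}\varphi^m)\le\nu_0+n_m(b_m)=O(e^{\eta m}).\qquad∎$$

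## 5. The Floer-theoretic input

We use the following standard facts.

**Open case** [GPS, §3].

* For exact conical Lagrangians that are disjoint at infinity, the groups $HF(L,L')$ form a local system over the space of such pairs. For a transverse pair, $HF(L,L')$ is computed by a complex generated by $L\cap L'$.
* The group $HW(L,L')$ is the direct limit of these groups over positive wrappings of $L$. It forms a local system over all pairs.
* The map $HF\to HW$ commutes with parallel transport. Both this map and parallel transport respect the triangle product, which on $HF$ is defined for triples that are pairwise disjoint at infinity.
* An isotopy of $L$ that is positive at infinity induces a continuation map on $HF$ covering parallel transport on $HW$.

For admissible $g$, take an extension $\Phi$ with its isotopy $\Phi_t$. Let $I(g)\subset HW(L_0,L_1)$ be the image of $HF(\Phi L_0,L_1)$, transported back along $\Phi_t$. This does not depend on the choices. Indeed, any two are joined by a family of Hamiltonian isotopies whose endpoints all equal $\hat g$ at infinity. The usual identification of Hamiltonian chords with intersection points gives $I(R_T)=I_T$.

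**Closed case** ([MU, CHK]; see also [U, §2]). If $h$ generates an admissible $g$, there is a group $HF(h)$. It is computed by a complex generated by the one-periodic orbits of any nondegenerate Hamiltonian equal to $e^sh_t$ at infinity. There are continuation maps for $h\le h'$, with direct limit $SH(W)$. The image $I(g)$ of $HF(h)$ in $SH(W)$ depends only on $g\in\widetilde G$. Again $I(R_T)=I_T$.

**Lemma 5.1.** *Let $f,g$ be admissible.*

1. $\dim I(g)\le\nu(g)$.
2. *If $f\prec g$, then $I(f)\subset I(g)$. In the open case $f\prec_{\Lambda_0}g$ suffices.*
3. *In the open case with $L_0=L_1=L$, if $fg$ is admissible, then $I(g)\cdot I(f)\subset I(fg)$.*

*Proof.* Part 1 follows from the description of the generators.

For part 2 in the open case, extend the path from $f$ to $g$ to a Hamiltonian isotopy. This gives a Lagrangian isotopy that is positive at infinity, and we apply its continuation map. In the closed case, write $g=fp_1$ with $p_t$ a positive isotopy. The Hamiltonian of $f_tp_t$ dominates that of $f_t$, so continuation applies again.

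For part 3, let $\Phi,\Psi$ extend $f,g$. The pairs $(\Phi_t\Psi L,\Phi_tL)$ stay disjoint at infinity. So the image of $HF(\Phi\Psi L,\Phi L)$, transported to $HW(L,L)$, is $I(g)$. Now apply the product
$$HF(\Phi\Psi L,\Phi L)\otimes HF(\Phi L,L)\to HF(\Phi\Psi L,L).\qquad∎$$

**Proposition 5.2.** *If $a>0$ and $R_a\prec\varphi$, then $h_{\rm top}(\varphi)\ge a\Gamma$.*

*Proof.* Let $\eta>h_{\rm top}(\varphi)$. Choose $U$ so that $R_{-1}\prec\psi_b$ for $b\in U$, and take $b_m$ from Proposition 4.2. For admissible $T$ put $m=\lceil(T+1)/a\rceil$. Then $R_T\prec\psi_{b_m}\varphi^m$. By Lemma 5.1,
$$\dim I_T\le\nu(\psi_{b_m}\varphi^m)=O(e^{\eta T/a}).$$
Thus $\Gamma\le\eta/a$. ∎

## 6. Proofs of Theorems A and C

### Proof of Theorem A

**Part 1.** Take $K=K_T(Z)$ with $T=C/\varepsilon$. This compact set is covered by finitely many smooth images of manifolds of dimension at most $n+1$. Let $0<c<(1-\varepsilon)\int_0^1\min_Kh_t\,dt$. By (3) and Proposition 5.2,
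$$N\,h_{\rm top}(\varphi)=h_{\rm top}(\varphi^N)\ge Nc\,\Gamma .$$
Let $c$ tend to its upper bound.

**Part 2.** Take $K$ as in part 1. By Lemma 2.3 there is $\psi=\psi_b$ with $\psi(K)\cap Y=\emptyset$. Replacing $\varphi_t$ by $\psi^{-1}\varphi_t\psi$, we may assume $K\cap Y=\emptyset$. Then $\bar h=\int_0^1h_t\,dt$ satisfies $\bar h\ge2c$ on $K$ for some $c>0$.

Put $u_t=\int_0^t(\bar h-h_s)\,ds$, so that $u_0=u_1=0$. Let $\zeta_t^\delta$ be the time-$\delta$ flow of the autonomous Hamiltonian $u_t$. The path $t\mapsto\zeta^\delta_t$ is a loop based at the identity, with Hamiltonian $\delta(\bar h-h_t)+O(\delta^2)$. So the isotopy $\zeta_t^\delta\varphi_t$ ends at $\varphi_1$ and has Hamiltonian
$$\delta(\bar h-h_t)+O(\delta^2)+h_t^\delta,\qquad h_t^\delta=\alpha\big((\zeta_t^\delta)_*X_{h_t}\big).$$
Here $h_t^\delta\ge0$, and $h_t^\delta\to h_t$ uniformly as $\delta\to0$.

At points of $[0,1]\times K$ where $h_t\le c$, this Hamiltonian is at least $\delta c-O(\delta^2)$. At the other points of $[0,1]\times K$ it is at least $c-o(1)$. So it is positive on $K$ for small $\delta>0$, and part 1 applies.

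**Part 3.** By Lemma 2.3 there is $\psi=\psi_b$ with $\psi(Z)\cap K'=\emptyset$. Conjugate the flow of Proposition 3.4 by $\psi$. The new flow has zero entropy, and its Hamiltonian is non-negative with zero set $\psi(Z)$.

**The dimensions.** By construction, $Z$ has Hausdorff dimension at most $n$ and $K$ has Hausdorff dimension at most $n+1$. Part 2 and Proposition 3.4 force $\mathcal H^n(Z)>0$. Parts 1 and 3 force $\mathcal H^{n+1}(K)>0$. ∎

### Proof of Theorem C

Let $O=\{p\in\widetilde G:R_T\prec_\Lambda p\}$, an open set. We claim that
$$\varphi=p_1\cdots p_k\ \text{ with all }p_i\in O\quad\Longrightarrow\quad h_{\rm top}(\varphi)\ge k\,\gamma(S).\tag{4}$$

Choose $U$ so small that $\psi_bp_i\psi_{b'}^{-1}\in O$ for all $b,b'\in U$ and all $i$. Let $\eta>h_{\rm top}(\varphi)$ and take $b_m$ from Proposition 4.2.

Fix $m\ge2$ and extend the sequence $p_i$ periodically. Put $v_0=b_m$ and $v_{km}=0$. For $v_1,\dots,v_{km-1}\in U$ define
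$$g_i=\psi_{v_{i-1}}\,p_i\,\psi_{v_i}^{-1}\in O .$$
Then $g_1\cdots g_{km}=\psi_{b_m}\varphi^m$, which is admissible.

We can choose $v_1,\dots,v_{km-1}$ successively so that every $g_i$ and every partial product $g_1\cdots g_i$ is admissible. Indeed, each condition on $v_i$ asks that $\psi_{v_i}$ move one fixed Legendrian off another. By Lemma 2.3 this holds for almost every $v_i$.

By Lemma 5.1(2), $S\subset I_T\subset I(g_i)$ for all $i$. By Lemma 5.1(3) and induction, $I(\psi_{b_m}\varphi^m)$ contains all products of $km$ elements of $S$. Their span therefore has dimension at most $\nu(\psi_{b_m}\varphi^m)=O(e^{\eta m})$. Since $1\in S$, these spans increase with the number of factors. Hence $k\gamma(S)\le\eta$, which proves (4).

Part 1 follows from (4) with $k=1$ and Lemma 2.1 with $\chi_t=R_{tT}$.

For part 2, let $kT/N<\int_0^1\min_Kh_t\,dt$. Lemma 2.2 and (4) give $N\,h_{\rm top}(\varphi)\ge k\gamma(S)$. Let $kT/N$ tend to the integral. ∎

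### An example with no positive iterate

Let $Q$ be a hyperbolic surface of genus two with a very short separating geodesic. As this geodesic is pinched, the diameter of $Q$ tends to infinity. Meanwhile two loops $a,b$ at a point $q$, generating the free fundamental group of one side, can be kept of bounded length. So we can choose $Q$, an admissible $T$ exceeding the lengths of $a$ and $b$, and a point $q'$ at distance greater than $T$ from $q$.

Let $W=D^*Q$ and $L=D_q^*Q$. By [AS], $HW(L,L)$ is the group algebra of $\pi_1(Q,q)$, filtered by length. Thus $S=\{1,a,b\}$ lies in $I_T$ and $\gamma(S)=\log2$.

The set $K=K_T(S^*_qQ)$ misses the fibre over $q'$. Take any autonomous $h$ that is positive on $K$ and vanishes near that fibre. Its time-one map $\varphi_1$ has positive entropy by Theorem C.

On the other hand, $\varphi_1$ fixes $S^*_{q'}Q$ pointwise. A fibre of $S^*Q$ admits no positive loop of Legendrian embeddings, because the universal cover of $Q$ is $\mathbb R^2$ [CFP]. So no power $\varphi_1^N$, $N\in\mathbb Z$, is a positive contactomorphism.
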